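\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{fact}[subsection]{Fact}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bQbar}{\overline{\mathbb Q}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\glob}{\mathrm{glob}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\HH}{\mathrm H}
\newcommand{\W}{\mathrm W}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}

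\title[Bounding the Chabauty--Kim Locus in Finite Depth]{Bounding the Chabauty--Kim Locus in Finite Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Tate--Shafarevich and Bloch--Kato Conjectures, Betts, Corwin and Leonhardt bounded the size of the Chabauty--Kim locus of a hyperbolic curve over~$\bQ$ explicitly. We give a short proof of their theorem, with the same constants, by truncating the fundamental group and evaluating the two relevant Hilbert series at one real number. The proof also improves the dependence on the Mordell--Weil rank~$r$, for fixed genus, from doubly exponential to $\exp(O(r^2\log^2r))$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth projective geometrically connected curve $X/\bQ$ of genus $g\geq2$, with a rational base point, and a prime~$p$ at which $X$ has good reduction. Kim's method \cite{Kim} places $X(\bQ)$ inside a subset $X(\bQ_p)_\infty$ of $X(\bQ_p)$, the \emph{Chabauty--Kim locus}. The purpose of this note is to give a short proof of the following bound on its size. We write $r$ for the Mordell--Weil rank of the Jacobian~$J$ of~$X$, and $n_\ell$ for the number of irreducible components of the fibre at~$\ell$ of the minimal regular model. We put $\kappa_p=1+\frac{p-1}{(p-2)\log p}$ for odd~$p$, and $\kappa_2=2+\frac2{\log2}$.

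\begin{theorem}[Betts--Corwin--Leonhardt \cite{BCL}]\label{thm:main}
If the Tate--Shafarevich and Bloch--Kato Conjectures hold,\footnote{As in \cite{BCL}, the first can be dropped if $r$ is taken to be the $p^\infty$-Selmer rank. By the second we mean Conjecture~\ref{conj:BK}, which is used here only for subrepresentations of $\HH^1_{\text{\'et}}(X_{\bQbar};\bQ_p)^{\otimes k}(1)$ with $2\leq k\leq2r+1$.} then
\[
\#X(\bQ_p)_\infty\leq\kappa_p\cdot(p+1+2g\sqrt p)\cdot\prod_\ell n_\ell\cdot(4g-2)^{2^{2r+4}}\cdot(2g)^{2^{4r+7}}\,.
\]
In particular, the locus is finite, and $\#X(\bQ)$ satisfies the same bound.
\end{theorem}

Bounds of this type were found by Coleman \cite{Coleman} for $r<g$, and by Balakrishnan and Dogra \cite{BalDog} in the setting of quadratic Chabauty. Betts \cite{Betts} extended them to a general criterion, which turns an inequality between the coefficients of two Hilbert series into a bound on the locus. Both \cite{BCL} and this note start from his criterion. The problem is to show that the inequality holds in small enough degree.

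\begin{remark}
For rational points, Dimitrov, Gao and Habegger \cite{DGH} have an unconditional bound of the form $c(g)^{r+1}$. For the locus itself, a recent preprint of Zehavi \cite{Zehavi} proves finiteness unconditionally when $p$ is odd, by means of estimates involving a constant that depends on the curve. We use neither result.
\end{remark}

\subsection{$S$-integral points}

We also prove the more general form of the theorem given in \cite{BCL}. Allow $X$ to have any genus, let $D\subset X$ be a reduced divisor of degree $n\geq0$ with $2g+n>2$, and put $Y=X\setminus D$. Let $\Y=\X\setminus\D$, where $\X$ is the minimal regular model of~$X$ and $\D$ is the closure of~$D$. Take a set~$S$ of $s$~primes, a base point in $\Y(\bZ_S)$, and a prime $p\notin S$ with $\X_{\bF_p}$ smooth and $\D_{\bF_p}$ \'etale. These data determine the refined Chabauty--Kim locus $\Y(\bZ_p)_{S,\infty}$ of \cite{BetDog}. With $\rho$ the rank of the rational N\'eron--Severi group of~$J$ and $|D|$ the set of closed points of~$D$, set\footnote{The factor~$K$ is that of \cite[Theorem~6.2.1]{Betts}, and passes unchanged through both \cite{BCL} and our proof. We keep Betts' convention that, for $\ell\in S$, the components are counted on the minimal regular normal crossings model of $(X,D)$; see also \cite[\S1]{LLM}.}
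\begin{gather*}
\bar s=\max\{s+1-\rho-\#|D|,0\}\,,\qquad R=r+\bar s\,,\\
K=\kappa_p\cdot\#\Y(\bF_p)\cdot\prod_{\ell\notin S}n_\ell\cdot\prod_{\ell\in S}(n_\ell+n)\,.
\end{gather*}

\begin{theorem}[\cite{BCL}]\label{thm:mainS}
Under the same two conjectures, the inequality
\begin{equation}\label{eq:bound}
\#\Y(\bZ_p)_{S,\infty}\leq K\cdot(4g+2n-2)^M\cdot(2g+n)^{(M^2-M)/2}
\end{equation}
holds with $M=4^{R+2}$.
\end{theorem}

Let us describe the proof. Write $U$ for the $\bQ_p$-pro-unipotent \'etale fundamental group of~$Y_{\bQbar}$ and $U_N$ for its maximal $N$-step unipotent quotient. For a given~$N$, let $V_k=\gr^\W_{-k}U_N$ be the weight-graded pieces, and define
\begin{align*}
\HS_\glob(t)&=\sum_{i\geq0}c_i^\glob t^i=(1-t^2)^{-s}\prod_{k\geq1}(1-t^k)^{-\dim\HH^1_f(G_\bQ;V_k)}\,,\\
\HS_\loc(t)&=\sum_{i\geq0}c_i^\loc t^i=\prod_{k\geq1}(1-t^k)^{-\dim\HH^1_f(G_p;V_k)}\,.
\end{align*}
Betts' criterion asks for an integer~$m$ with
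\begin{equation}\label{eq:ineq}\tag{$\dagger$}
\sum_{i=0}^mc_i^\glob<\sum_{i=0}^mc_i^\loc\,.
\end{equation}

The proof in \cite{BCL} takes $N=\infty$ and determines both series exactly. It computes an equivariant Hilbert series in a $\lambda$-ring, derives a functional equation for the contribution of complex conjugation, solves this by an infinite product, and then establishes a chain of coefficientwise inequalities for the squared series.

We avoid these steps by keeping $N$ finite. Both series are then finite products, and we may evaluate them at any $t\in(0,1)$, even beyond the radius of convergence for $N=\infty$. If $\HS_\loc(t)$ exceeds $\HS_\glob(t)$ by a constant factor, Markov's inequality gives~\eqref{eq:ineq} with $m$ at most a constant times $t\,\HS_\loc'(t)/\HS_\loc(t)$. The latter quantity is bounded by a geometric sum.

The ingredients are all familiar. The estimate for Selmer dimensions is the usual consequence of Poitou--Tate duality, as in \cite[\S2]{Corwin} and \cite[\S2]{BCL}. The use of Labute's dimension formula, and of the fact that complex conjugation fixes half of each odd graded piece, goes back to Kim's finiteness argument \cite[\S3]{Kim}. Weighting coefficients by~$t^i$ and discarding a tail is a standard device, akin to Rankin's trick. Our contribution is to apply this device to~\eqref{eq:ineq}.

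\subsection{Asymptotic bounds in large rank}

To obtain the constants above we take $N$ linear in~$R$. The argument works as soon as $N$ is of order $\log R$, and then gives more.

\begin{theorem}\label{thm:better}
There is an absolute constant~$C$ such that, under the same two conjectures, \eqref{eq:bound} holds with $M=C(R+2)\log(R+2)$.
\end{theorem}

That a proper quotient of~$U$ can do better than $U$ itself was discovered in the appendix to \cite{BCL}. There, following a strategy of Brown \cite{Brown}, special quotients are used to obtain $m=O((r+s)^2\log^2(r+s))$ for once-punctured CM elliptic curves and for the thrice-punctured line. The quotients~$U_N$ were already considered in the corollary to \cite[Theorem~B]{Betts}, with $m$ bounded by $N^{(2g)^N}$.

\section{Comparing the local and global Hilbert series}

This section states the results that we quote and draws two routine consequences from them. From now on we assume the Tate--Shafarevich Conjecture for~$J$, and the following part of the Bloch--Kato Conjectures.

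\begin{conjecture}[{\cite[Prediction~4.1]{Bellaiche}}]\label{conj:BK}
We have $\HH^1_f(G_\bQ;V)=0$ for every semisimple geometric $p$-adic representation~$V$ of~$G_\bQ$ which is pure of non-negative weight.
\end{conjecture}

Let $\sigma\in G_\bQ$ be a complex conjugation. Put $\fg=\bigoplus_{k\geq1}\fg_k$, where $\fg_k=\gr^\W_{-k}\Lie(U)$ is said to have \emph{degree}~$k$.

\begin{fact}[{\cite[Theorem~6.2.1]{Betts}}]\label{fact:betts}
If \eqref{eq:ineq} holds for~$U_N$ and some $m\geq1$, then the Chabauty--Kim locus attached to~$U_N$, which contains $\Y(\bZ_p)_{S,\infty}$, has at most
\[
K\cdot(4g+2n-2)^m\cdot\prod_{i=1}^{m-1}(c_i^\loc+1)
\]
elements.
\end{fact}

\begin{fact}[\cite{Labute,Kaneko}]\label{fact:lie}
The graded Lie algebra~$\fg$ is generated, Galois-equivariantly, by the Tate module $V_pJ$ in degree~$1$ and by $\bQ_p(1)^{D(\bQbar)}$ in degree~$2$, subject to the single relation
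\[
\sum_{i=1}^g[x_i,y_i]+\sum_{j=1}^nz_j=0\,.
\]
Here $(x_i,y_i)$ is any symplectic basis of $V_pJ$, and the $z_j$ are generators indexed by the cusps. If $n=0$ and $\alpha=g+\sqrt{g^2-1}$, then for all $j\geq1$
\begin{equation}\label{eq:labute}
\sum_{k\mid j}k\dim\fg_k=\alpha^j+\alpha^{-j}\,.
\end{equation}
\end{fact}

\begin{fact}[{\cite[Corollary~3.8.4]{BK}, \cite[II.2.2.2]{FPR}}]\label{fact:PT}
Let $V$ be a geometric $p$-adic representation of~$G_\bQ$ with $V^{G_p}=0$. Then $\HH^1_f(G_p;V)\cong\sD_\dR(V)/\sD_\dR^+(V)$, and
\begin{multline*}
\dim\HH^1_f(G_\bQ;V)=\dim\HH^1_f(G_p;V)-\dim V^\sigma\\
+\dim\HH^1_f(G_\bQ;V^\vee(1))-\dim\Hom_{G_\bQ}(V,\bQ_p(1))\,.
\end{multline*}
\end{fact}

Since $\sigma$ negates the Weil pairing, its two eigenspaces in $V_pJ$ are dual Lagrangians. We may therefore choose the symplectic basis so that $\sigma x_i=x_i$ and $\sigma y_i=-y_i$. Write $v_k=\dim V_k$ and $v_k^+=\dim V_k^\sigma$, and name the exponents in the two Hilbert series by
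\[
\HS_\glob(t)=\prod_k(1-t^k)^{-a_k}\,,\qquad\HS_\loc(t)=\prod_k(1-t^k)^{-b_k}\,.
\]

\begin{lemma}\label{lem:selmer}
Suppose that $S=\emptyset$ or $N\geq2$. Then $b_k\leq v_k$ for all~$k$, and
\[
a_1=r\,,\qquad b_1=v_1^+=g\,,\qquad a_2\leq b_2-v_2^++\bar s\,,\qquad a_k\leq b_k-v_k^+\quad(k\geq3)\,.
\]
Hence for $0<t<1$ we have
\begin{equation}\label{eq:ratio}
\log\frac{\HS_\loc(t)}{\HS_\glob(t)}\geq\sum_kv_k^+\log\frac1{1-t^k}-r\log\frac1{1-t}-\bar s\log\frac1{1-t^2}\,.
\end{equation}
\end{lemma}

\begin{proof}
Each $V_k$ is a quotient of a sum of tensor products of the two representations in Fact~\ref{fact:lie}. It is thus semisimple, by Faltings' theorem \cite{Faltings}, and pure of weight~$-k$. It is also crystalline at~$p$ with Frobenius eigenvalues of weight~$-k$, so $V_k^{G_p}=0$ and Fact~\ref{fact:PT} applies. This gives $b_k\leq v_k$, and $b_1=g$ as $V_1=V_pJ$. The Tate--Shafarevich Conjecture gives $a_1=r$.

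For $k\geq2$, the representation $V_k^\vee(1)$ has weight $k-2\geq0$, so its Selmer group vanishes by Conjecture~\ref{conj:BK}. Fact~\ref{fact:PT} now gives all the bounds on the~$a_k$, except that on~$a_2$ when $S\neq\emptyset$. For this we need
\[
\dim\Hom_{G_\bQ}(V_2,\bQ_p(1))\geq\rho+\#|D|-1\,.
\]
As $N\geq2$, the space $V_2$ is the quotient of $\bigwedge^2V_pJ\oplus\bQ_p(1)^{D(\bQbar)}$ by a line. N\'eron--Severi classes give $\rho$ independent equivariant maps from the first summand to $\bQ_p(1)$, and Galois orbits of cusps give $\#|D|$ from the second. Vanishing on the line is one linear condition.
\end{proof}

\begin{lemma}\label{lem:reduction}
If \eqref{eq:ineq} holds for some $N$ as in Lemma~\ref{lem:selmer} and some $m\leq M$, then \eqref{eq:bound} holds.
\end{lemma}

\begin{proof}
We have $m\geq1$ because $c_0^\glob=c_0^\loc$. By Fact~\ref{fact:betts}, it is enough to show that $c_i^\loc<(2g+n)^i$ for $i\geq1$. Since $b_k\leq\dim\fg_k$, the Poincar\'e--Birkhoff--Witt theorem bounds $c_i^\loc$ by the dimension of the degree~$i$ part of the enveloping algebra of~$\fg$. This is spanned by the words of degree~$i$ in the $2g+n$ generators, of which there are at most $(2g+n)^i$. If $n=0$, the first bound is strict because $b_1<\dim\fg_1$. If $n\geq1$, the generator~$z_n$ can be omitted.
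\end{proof}

\section{Proof of the main theorem}

It remains to find $N$ and~$m$. The following lemma lets us do so by looking at a single value of~$t$.

\begin{lemma}\label{lem:markov}
Suppose that $\HS_\glob(t)\leq(1-\varepsilon)\HS_\loc(t)$ for some $t\in(0,1)$ and $\varepsilon>0$. Then \eqref{eq:ineq} holds for some
\[
m\leq\frac1\varepsilon\cdot\frac{t\,\HS_\loc'(t)}{\HS_\loc(t)}=\frac1\varepsilon\sum_k\frac{kb_kt^k}{1-t^k}\,.
\]
\end{lemma}

\begin{proof}
Let $m\geq1$ be such that \eqref{eq:ineq} fails at each of $0,\dots,m-1$. The weights~$t^i$ are positive and decreasing, so partial summation gives
\[
\sum_{i<m}c_i^\loc t^i\leq\sum_{i<m}c_i^\glob t^i\leq(1-\varepsilon)\HS_\loc(t)\,.
\]
Therefore
\[
\varepsilon\,\HS_\loc(t)\leq\sum_{i\geq m}c_i^\loc t^i\leq\frac1m\sum_{i\geq0}ic_i^\loc t^i=\frac{t\,\HS_\loc'(t)}m\,.
\]
So every such~$m$ satisfies the stated bound, and the largest one satisfies~\eqref{eq:ineq}.
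\end{proof}

\begin{proposition}\label{prop:projective}
Suppose that $n=0$ and $S=\emptyset$. Let $N$ be odd, with
\[
\sum_{j\leq N,\ j\text{ odd}}\frac{2^{j-1}}j\geq r+1\,.
\]
Then \eqref{eq:ineq} holds for~$U_N$ and some $m<2^{N+3}$.
\end{proposition}

\begin{proof}
Here $\bar s=0$, since $\rho\geq1$, and $V_k$ is $\fg_k$ for $k\leq N$ and zero otherwise. Exchanging each $x_i$ with~$y_i$ negates the relation in Fact~\ref{fact:lie}, and so defines an automorphism of~$\fg$. It anticommutes with~$\sigma$ on~$\fg_1$, hence on every odd graded piece. Thus $v_k^+=v_k/2$ for odd~$k$.

Take $t=2/\alpha$. As $\alpha\geq2+\sqrt3$, we have $1/(1-t)<5/2<e$. Expand the logarithms in the sum in~\eqref{eq:ratio}, and keep only the powers~$t^j$ with $j\leq N$ odd. By~\eqref{eq:labute},
\[
\log\frac{\HS_\loc(t)}{\HS_\glob(t)}\geq-r+\sum_{\substack{j\leq N\\j\text{ odd}}}\frac{t^j}{2j}\sum_{k\mid j}kv_k\geq-r+\sum_{\substack{j\leq N\\j\text{ odd}}}\frac{2^{j-1}}j\geq1\,.
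\]
Since $e>8/3$, Lemma~\ref{lem:markov} applies with $\varepsilon=5/8$. Now $b_1=g\leq\alpha$, and for $k\geq2$ formula~\eqref{eq:labute} gives $kb_k\leq\alpha^k+\alpha^{-k}-2g\leq\alpha^k$. So we obtain
\[
m\leq\frac85\sum_{k=1}^N\frac{(\alpha t)^k}{1-t^k}\leq\frac85\cdot\frac52\sum_{k=1}^N2^k<2^{N+3}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every term $2^{j-1}/j$ is at least~$1$, so we may take $N=2r+1$ in Proposition~\ref{prop:projective}. By Lemma~\ref{lem:reduction}, inequality~\eqref{eq:bound} holds with $M=2^{2r+4}$. Finally, $(M^2-M)/2\leq2^{4r+7}$, and $\#X(\bF_p)\leq p+1+2g\sqrt p$ by the Hasse--Weil bound.
\end{proof}

When $n=0$ the locus does not depend on~$S$, so this also proves Theorem~\ref{thm:mainS} for projective curves.

\subsection{Affine curves}

Suppose now that $n\geq1$. We use the same argument, with a count of words in place of~\eqref{eq:labute}. By Fact~\ref{fact:lie}, $\fg$ is free on $2g$ \emph{letters} of degree~$1$ and $n-1$ letters of degree~$2$, which we choose to be eigenvectors of~$\sigma$. The space $\bigoplus_kV_k$ is the quotient of~$\fg$ by the brackets of length greater than~$N$. Indeed, that quotient surjects onto it, and the dimensions agree because $U$ is free of rank $2g+n-1$.

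A word~$w$ has a length~$|w|$, a degree~$\deg w$, and a sign, namely the product of the eigenvalues of its letters. It is \emph{primitive} if it is not a proper power, and it then has $|w|$ distinct rotations. The Lyndon basis \cite[Chapters~4--5]{Reutenauer} of $\bigoplus_kV_k$ has one element for each rotation class of primitive words~$w$ of length at most~$N$. This element is an iterated bracket of the letters of~$w$, so it has degree $\deg w$ and $\sigma$ acts on it by the sign of~$w$.

\begin{proposition}\label{prop:affine}
Suppose that $n\geq1$, and put $\theta=\sqrt2$. Let $N\geq6$ be even, with
\[
\sum_{j=1}^N\frac{\theta^j-1}{2j}\geq1.23R+0.92\,.
\]
Then \eqref{eq:ineq} holds for~$U_N$ and some $m<15\,\theta^N$.
\end{proposition}

\begin{proof}
Give each word the \emph{mass} $\mu(w)=t^{\deg w}$, where $t>0$ is chosen so that the letters have total mass~$\theta$. There are at least two letters of least degree, so $t<1$ and each letter has mass at most $\theta/2=1/\theta$.

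Let $\eta$ be the sum of the masses of the letters, counted with their signs. The words of length~$j$ have total mass~$\theta^j$, and the positive ones have total mass $(\theta^j+\eta^j)/2$. The squares of length~$2i$ have total mass $(\sum_x\mu(x)^2)^i\leq1$, where $x$ runs over the letters. A positive word which is not a square is an odd power of a primitive word, which must itself be positive. Hence, with $w$ running over the positive primitive words of length at most~$N$,
\begin{align*}
\sum_kv_k^+\log\frac1{1-t^k}=\sum_w\sum_{i\geq1}\frac{\mu(w^i)}{|w^i|}&\geq\sum_{j=1}^N\frac1j\left(\frac{\theta^j+\eta^j}2-\frac{1+(-1)^j}2\right)\\
&\geq\sum_{j=1}^N\frac{\theta^j-1}{2j}\,.
\end{align*}
The last step holds because $\sum_{j\leq N}\eta^j/j$, whose derivative is $(1+\eta)(1+\eta^2+\dots+\eta^{N-2})$, is least at $\eta=-1$.

We always have $t^2\leq1/\theta$, and we have $t\leq1/\theta$ unless $g=r=0$. The two terms subtracted in~\eqref{eq:ratio} therefore total at most $R\log(2+\sqrt2)\leq1.23R$. As $0.92>\log(5/2)$, Lemma~\ref{lem:markov} applies with $\varepsilon=3/5$. With $w$ now running over all primitive words of length at most~$N$, it gives
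\[
m\leq\frac53\sum_k\frac{kv_kt^k}{1-t^k}=\frac53\sum_w\frac{\deg w}{|w|}\cdot\frac{\mu(w)}{1-\mu(w)}\leq\frac{10}3\sum_{j=1}^N\frac{\theta^j}{1-\theta^{-j}}\,.
\]
The last sum is less than $\frac92\theta^N$, by induction: for $N=6$ it is $34.55\ldots<36$, and passing from $N$ to $N+2$ adds at most $\frac87(\theta+\theta^2)\theta^N<4\theta^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mainS}]
We may assume that $n\geq1$. The terms $(\theta^j-1)/(2j)$ increase with~$j$. The first six sum to more than $2.18$, and the seventh exceeds~$0.7$. So for $R\geq1$ we may take $N=2R+4$ in Proposition~\ref{prop:affine}, and we obtain $m<60\cdot2^R$. When $R\geq2$ this is less than $4^{R+2}$, and Lemma~\ref{lem:reduction} finishes the proof. The values $R\leq1$ are covered by the following two cases.

Suppose that $R\leq g$, and take $N=3$. Then $v_2^++v_3^++v_4^+>0$. Indeed, $\sigma$ fixes $[y_1,[y_1,x_1]]$ if $g\geq1$, and if $g=0$ it fixes one of $z$, $z'$, $[z,z']$, for any two distinct letters $z,z'$. By Lemma~\ref{lem:selmer}, we have $\sum_{k\leq j}a_k\leq\sum_{k\leq j}b_k$ for all~$j$, with strict inequality for $j=4$. The two sides of~\eqref{eq:ineq} count the monomials of degree at most~$m$ in polynomial rings with $a_k$, respectively~$b_k$, variables of degree~$k$. Among the variables of degree at most~$4$, there is an injection from the global to the local ones which does not increase degree and is not surjective. So \eqref{eq:ineq} holds with $m=4<M$, and Lemma~\ref{lem:reduction} applies again.

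Suppose finally that $g=0$ and $R=1$, so that $M=64$ and $m<120$. There are $n-1$ letters, all of degree~$2$. Counting words as in Lemma~\ref{lem:reduction}, we find $c_{2i-1}^\loc=0$ and $c_{2i}^\loc<n^i$ for $i\geq1$. Since $2n-2\leq n^2$, Fact~\ref{fact:betts} bounds the size of the locus by
\[
K\cdot(2n-2)^{120}\cdot n^{1+2+\dots+59}\leq K\cdot(2n-2)^{64}\cdot n^{1882}\,.
\]
This suffices, as $(M^2-M)/2=2016$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:better}]
If $n=0$ we may assume that $S=\emptyset$. Take the least~$N$ allowed by Proposition~\ref{prop:projective} or Proposition~\ref{prop:affine}, and put $Q=2^N$ or $Q=\theta^N$ accordingly, so that \eqref{eq:ineq} holds for some $m<15Q$. Either $N\leq6$, or the hypothesis of the proposition fails for $N-2$. In the latter case we look at the last term of the sum for $N-2$, and in both cases we find $Q/N=O(R+1)$, with an absolute implied constant. It follows that $N=O(\log(R+2))$, and then that $Q=O((R+2)\log(R+2))$. Lemma~\ref{lem:reduction} completes the proof.
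\end{proof}

\end{document}
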